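\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Def}{\mathit{Def}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\colim}{colim}

\title{Makkai's Duality Theorem for Enriched Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove Makkai's image theorem, and the duality between exact and definable categories, over a base of enrichment with a suitable weak factorization system. The new cases include 2-categories, dg-categories and Gray-categories.
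\end{abstract}

\section{Introduction}

A small regular category embeds fully into the category of set-valued functors on its models (M. Barr, \cite{Barr}). M. Makkai \cite{Makkai} found the image: for an exact category it consists of the functors which preserve products and filtered colimits. This is one half of a duality between small exact categories and definable categories (M. Prest, R. Rajani \cite{PR}; A. Kuber, J. Rosick\'y \cite{KR}, completed in \cite{LT}). G. Stefanich \cite{Stefanich} has a version for $\infty$-categories.

D. Chikhladze \cite{Chikhladze} carried the embedding over to enriched categories. S. Lack and G. Tendas \cite{LT} obtained the image theorem and the duality when the base is a finitary variety and the covers are the regular epis. This leaves out 2-categories, and the theories in which existence is meant up to unique isomorphism, as it is for limits and adjoints. For these, N. Gambino and G. Tendas have introduced isoregular 2-categories. They leave open \cite[Section 7]{GT} whether the theorems of Barr and Makkai hold for them, and whether their infinitary version accounts for all accessible 2-categories with flexible limits.

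In this paper the surjections are replaced by the right class of a weak factorization system on the base, and products by the associated flexible limits. Under the hypotheses of Definition \ref{base} we prove the image theorem (Theorem \ref{image}) and the duality (Theorem \ref{duality}), in the finitary case and for every higher arity. Over $\Cat$ this answers the three questions just mentioned (Theorem \ref{two}). The dualities of Gabriel--Ulmer and Kelly, of Makkai, of Prest and Rajani and, when the unit is projective, of Lack and Tendas are special cases. Our main hypothesis asks for a suitable interval in the base. We do not claim that it is necessary, but it cannot be omitted: the image theorem fails over simplicial sets (Theorem \ref{counter}). The notions of regularity in \cite{BG} whose covers are not stable under cotensors are outside our scope.

The embedding follows the familiar pattern of \cite{Barr, Chikhladze, LT}. The difficulty is in the image. Makkai's argument uses the fact that $g$ is surjective whenever $gf$ is, and this fails for surjective equivalences. Without it, a functor on the models is only known to be a retract, up to homotopy, of an object of the theory. The new step is to split this retract by a finite limit (Lemma \ref{path} and Proposition \ref{cover}). From Makkai we keep the idea of treating subobjects of the theory first. The use of a limit weighted by a cofibrant replacement comes from J. Bourke, S. Lack and L. Vok\v{r}\'inek \cite{BLV}, the setting of weak factorization systems from S. Lack and J. Rosick\'y \cite{LR}, and our exactness condition on the base from J. Frey \cite{Frey}.

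\section{Bases}

Fix a regular cardinal $\kappa$; the finitary case is $\kappa = \omega$. Suppose that $\V$ is a symmetric monoidal closed category which is locally $\kappa$-presentable as a closed category \cite{Kelly}. Thus $\V_0$ is locally $\kappa$-presentable, and its $\kappa$-presentable objects include the unit $I$ and are closed under $\otimes$. Functors and natural transformations between $\V$-categories are enriched unless we call them ordinary, and filtered colimits are conical. The members of $|X| = \V_0(I, X)$ are called the elements of $X$. For $j: U \to W$ in $\V$, and $f: A \to B$ in a $\V$-category with enough limits, we write
\[ f^j: A^W \longrightarrow A^U \times_{B^U} B^W \]
for the canonical morphism. A \emph{tower} is a continuous diagram indexed by the opposite of a nonzero ordinal. Its \emph{composite} is the projection from its limit to its first term.

Let $J$ be a set of morphisms between $\kappa$-presentable objects of $\V$. A \emph{trivial fibration} is a morphism with the right lifting property with respect to $J$, and a \emph{cofibration} is one with the left lifting property with respect to the trivial fibrations. Let $\G \subseteq \V_0$ be the full subcategory of $\kappa$-presentable cofibrant objects.

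Given a factorization $I + I \to H \to I$ of the codiagonal and a morphism $X \to Y$, put
\[ \Pi_Y X = X^H \times_{Y^H} Y . \]
This is the object of paths in $X$ which become constant in $Y$. It comes with the endpoints $d_0, d_1: \Pi_Y X \to X$ and the constant paths $c: X \to \Pi_Y X$.

\begin{definition} \label{base}
The pair $(\V, J)$ is a base if the following hold.
\begin{enumerate}
\item[(B1)] $J$ contains $0 \to I$, the domains of its members are cofibrant, and the pushout product of any two members is a cofibration.
\item[(B2)] $\G$ is dense in $\V_0$.
\item[(B3)] There is a factorization of the codiagonal, with $H$ $\kappa$-presentable and $I + I \to H$ a cofibration, such that $d_0: \Pi_Y X \to X$ is a trivial fibration for every morphism $X \to Y$.
\end{enumerate}
The base is exact if moreover:
\begin{enumerate}
\item[(B4)] Every equivalence relation in $\V_0$ whose projections are trivial fibrations is the kernel pair of a trivial fibration.
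\end{enumerate}
\end{definition}

By (B1), $\G$ contains $I$ and is closed under $\otimes$. All the conditions survive an increase of $\kappa$. Here are the main examples.

\medskip
\noindent (a) For any $\V$, let $J$ consist of the maps $0 \to G$ and $G + G \to G$ with $G$ $\kappa$-presentable. The trivial fibrations are the isomorphisms, and $H = I$ makes this an exact base.

\medskip
\noindent (b) Let $\kappa = \omega$, and let $J$ consist of the maps $0 \to G$ with $G$ finitely presentable. We can take $H = I + I$, since $d_0$ is then a split epi. So every locally finitely presentable closed category gives a base. If $\V$ is a symmetric monoidal finitary variety \cite{LT} with projective unit, we may instead use only the projective $G$. The trivial fibrations are then the regular epis, and the base is exact.

\medskip
\noindent (c) The following monoidal model categories are exact bases for $\kappa = \omega$, with $J$ the usual generating cofibrations together with $0 \to I$.
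\begin{itemize}
\item $\Cat$, with $H$ the free isomorphism. The trivial fibrations are the equivalences which are surjective on objects.
\item Chain complexes over a commutative ring, with the usual interval. The trivial fibrations are the surjective quasi-isomorphisms \cite{Hovey}.
\item 2-categories with the Gray tensor product \cite{Lack2, LackBi}, with $H$ the free adjoint equivalence.
\end{itemize}
Conditions (B1) and (B2) are standard. For (B3), let $M_j = (H \otimes U) +_U W$ be the mapping cylinder of $j: U \to W$ in $J$. The inclusion $M_j \to H \otimes W$ is a trivial cofibration. The projection $M_j \to W$ is a fibration: for complexes because it is surjective, and in the other cases because $W$ has no equivalences or invertible cells except identities. So the inclusion has a retraction over $W$. Composing with this retraction solves any lifting problem of $j$ against $d_0$.

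For complexes, (B4) says that the quotient by an acyclic subcomplex is a trivial fibration. In the other two cases, let $R \rightrightarrows X$ be the relation and form the quotient $X/R$ of the underlying globular sets. Lifting along a projection of $R$ shows that $X \to X/R$ has the lifting properties which define trivial fibrations. Hence every pasting diagram in $X/R$ lifts to $X$. As $R$ is closed under composition, $X/R$ inherits the compositions of $X$ and their axioms.

\medskip
From now on, except in Section \ref{sset}, $(\V, J)$ is a base. A natural transformation between $\V$-valued functors is called a trivial fibration if all its components are. A weight $\varphi: \A \to \V$, with $\A$ small, is \emph{flexible} if $0 \to \varphi$ has the left lifting property with respect to the trivial fibrations in $[\A, \V]$. Products and cotensors with cofibrant objects are flexible limits. In (a) all limits are flexible, in (b) the flexible limits are generated by products and cotensors with the chosen objects $G$, and over $\Cat$ they are the usual flexible limits \cite{LackMonads}.

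\begin{lemma} \label{basic}
The following hold.
\begin{enumerate}
\item[(1)] A morphism $f$ is a trivial fibration iff $|f^j|$ is surjective for every $j \in J$. Trivial fibrations are surjective on elements. They are closed under pullbacks, composites of towers, $\kappa$-filtered colimits, and $f \mapsto f^j$ for any cofibration $j$.
\item[(2)] If $f$ and $gf$ are trivial fibrations, so is $g$.
\item[(3)] A trivial fibration is the coequalizer of its kernel pair.
\item[(4)] If $\varphi$ is flexible, then $\{\varphi, -\}: [\A, \V] \to \V$ preserves trivial fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard; its last claim follows from (B1) as in \cite[Corollary 4.2.5]{Hovey}. For (2), take a lifting problem of $j: U \to W$ against $g$. As $U$ is cofibrant, its top arrow lifts through $f$. Solve the resulting problem against $gf$, and compose with $f$.

Let $f$ be a trivial fibration, and let $g$ coequalize its kernel pair. For $G$ in $\G$ the function $\V_0(G, f)$ is surjective, so $\V_0(G, g)$ factors through it uniquely, and naturally in $G$. Now (B2) gives (3). Finally, a lifting problem of $j$ against $\{\varphi, f\}$ is the same as one of $0 \to \varphi$ against $f^j$. So (4) follows from (1).
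\end{proof}

The next lemma is the only place where the lifting property in (B3) is used. It says that if a map is fibrewise null, then its fibrewise homotopy fixed points are contractible.

\begin{lemma} \label{path}
Let $X$, $X'$ and $Q$ be objects over $Y$, with $Q \to Y$ a trivial fibration. Let $t, e: X' \to X$ be morphisms over $Y$, such that $e$ is a trivial fibration and $t$ factors through $Q$ over $Y$. Let $Z$ be the pullback of
\[ X' \xrightarrow{\ (t, e)\ } X \times X \xleftarrow{\ (d_0, d_1)\ } \Pi_Y X . \]
Then $Z \to Y$ is a trivial fibration.
\end{lemma}

\begin{proof}
Write $\Pi$ for $\Pi_Y$. It is an ordinary endofunctor of $\V_0/Y$, and $d_0$, $d_1$, $c$ are natural. If $f: S \to T$ is a trivial fibration over $Y$, then so is
\begin{equation} \label{box}
(\Pi f, d_0, d_1): \Pi S \longrightarrow \Pi T \times_{T \times T} (S \times S),
\end{equation}
because it is a pullback of $f^{\partial}$, where $\partial$ is the cofibration $I + I \to H$.

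Write $t = rs$, with $s: X' \to Q$ and $r: Q \to X$ over $Y$. Consider a lifting problem given by $j: U \to W$ in $J$, a morphism $(b, \beta): U \to Z$ and a morphism $W \to Y$. Thus $d_0 \beta = tb$ and $d_1 \beta = eb$. We make five liftings, all over $Y$.

(i) Since $Q \to Y$ is a trivial fibration, there is $k: W \to Q$ with $kj = sb$.

(ii) We have $rkj = d_0 \beta$. By (B3) there is $\Gamma: W \to \Pi X$ with $\Gamma j = \beta$ and $d_0 \Gamma = rk$.

(iii) We have $d_1 \Gamma j = eb$. So there is $a: W \to X'$ with $aj = b$ and $ea = d_1 \Gamma$.

(iv) The morphisms $k$ and $sa$ agree on $U$. By (\ref{box}) for $Q \to Y$, there is $\Delta: W \to \Pi Q$ with $d_0 \Delta = k$, $d_1 \Delta = sa$ and $\Delta j = csb$.

(v) Take (\ref{box}) for the trivial fibration $d_0: \Pi X \to X$. The paths $(\Pi r)\Delta$ and $cea$ start at $d_0\Gamma$ and $d_1\Gamma$ respectively. So $(\Gamma, (\Pi r)\Delta, cea)$ is a morphism from $W$ to the codomain of (\ref{box}). Its restriction to $U$ is $(\beta, ctb, ceb)$, which is the image of $(\Pi c)\beta: U \to \Pi\Pi X$. Hence there is $\Theta: W \to \Pi \Pi X$ with
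\[ \Theta j = (\Pi c)\beta, \qquad d_0 \Theta = (\Pi r)\Delta, \qquad d_1 \Theta = cea . \]

Put $\Gamma' = (\Pi d_1)\Theta$. Then $\Gamma' j = \beta$. By naturality,
\[ d_0 \Gamma' = d_1 d_0 \Theta = rsa = ta, \qquad d_1 \Gamma' = d_1 d_1 \Theta = ea . \]
So $(a, \Gamma'): W \to Z$ solves the problem.
\end{proof}

\section{Regular categories}

By $\kappa$-small limits we mean $\kappa$-small conical limits and cotensors with $\kappa$-presentable objects. A functor preserving them is called lex.

\begin{definition}
A theory is an essentially small $\V$-category $\C$ with $\kappa$-small limits, together with a class of morphisms called covers. The covers include the isomorphisms, and are closed under pullbacks, composites of towers of length less than $\kappa$, and $e \mapsto e^j$ for $j \in J$. A model is a lex functor $\C \to \V$ which sends covers to trivial fibrations. The theory is regular if:
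\begin{enumerate}
\item[(R1)] Every cover is the coequalizer in $\C_0$ of its kernel pair.
\item[(R2)] If, for each $j \in J$, some cover factors as $f^j g$, then $f$ is a cover.
\end{enumerate}
A regular theory is exact if:
\begin{enumerate}
\item[(R3)] Every equivalence relation in $\C_0$ whose projections are covers is the kernel pair of a cover.
\end{enumerate}
\end{definition}

By Lemma \ref{basic} (1), any set of morphisms generates a class of covers with the same models. So the $\V$-categories $\Mod(\C)$ of models are those of the sketches in \cite{LR}.

Over the base (a), the regular theories are just the small $\V$-categories with $\kappa$-small limits; indeed $e^j$ for $j: I + I \to I$ is the diagonal of $e$, so (R1) forces the covers to be invertible. Over the bases (b), the small regular $\V$-categories of \cite{Chikhladze} and of \cite{LT} respectively are regular theories, with the regular epis as covers.

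A 2-category is \emph{isoregular} \cite{GT} if it has finite 2-limits, every kernel pair with fully faithful projections has a fully faithful coequalizer, and the fully faithful regular epis are stable under pullback. It is shown in \cite[Section 2.2]{GT} that a morphism with such a kernel pair, in particular any fully faithful morphism, then factors as a fully faithful regular epi followed by a mono.

\begin{proposition} \label{iso}
Let the base be $\Cat$.
\begin{enumerate}
\item[(1)] For $\kappa = \omega$, a small isoregular 2-category is a regular theory, with the fully faithful regular epis as covers. It is exact iff every equivalence relation with fully faithful projections is a kernel pair.
\item[(2)] For any $\kappa$, an exact theory is isoregular, and its covers are the fully faithful regular epis.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $J$ consists of $j_0: 0 \to 1$, the inclusion $j_1$ of the endpoints of an arrow, and the map $j_2$ identifying two parallel arrows. We have $f^{j_0} = f$. The morphism $f^{j_2}$ is a mono, and it is invertible iff $f$ is faithful. For faithful $f$ the morphism $f^{j_1}$ is a mono, and it is invertible iff $f$ is fully faithful. A mono through which a regular epi factors is invertible. So $f$ is fully faithful whenever regular epis factor through $f^{j_1}$ and $f^{j_2}$.

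(1) Closure under $e \mapsto e^j$ is now clear. A composite of two covers is fully faithful and a strong epi, so the mono in its factorization is invertible. If $f$ is as in (R2), then it is fully faithful, and again the mono in its factorization is invertible. The projections of an equivalence relation are split epis, so they are covers iff they are fully faithful. If such a relation is the kernel pair of $f$, it is also the kernel pair of the cover in the factorization of $f$.

(2) Covers are fully faithful by (R1) and the first paragraph. Fully faithful split epis are covers by (R2). So by (R3) a kernel pair with fully faithful projections has a cover as its coequalizer. In particular every fully faithful regular epi is a cover.
\end{proof}

Suppose that $\C$ is a theory. Let $\LL$ be the $\V$-category of lex functors $\C \to \V$, and let $\K = \Mod(\C) \subseteq \LL$. By \cite{Kelly}, $\LL$ and $\LL_0$ are locally $\kappa$-presentable, and limits and $\kappa$-filtered colimits in $\LL$ are pointwise. The representables $YA = \C(A, -)$ are $\kappa$-presentable, and every object is a $\kappa$-filtered colimit of them. By Lemma \ref{basic}, $\K$ is closed in $\LL$ under flexible limits and $\kappa$-filtered colimits. Its objects are exactly those which are injective in $\LL_0$ with respect to $Ye$ for all covers $e$.

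We use two facts from \cite[Theorems 4.8 and 2.19]{AR}. Call a full subcategory of a locally presentable category \emph{tame} if it is accessible and closed under $\mu$-filtered colimits for some $\mu$.
\begin{itemize}
\item A full subcategory is the class of objects injective with respect to some set of morphisms iff it is tame and closed under products.
\item For a tame subcategory there are arbitrarily large regular $\lambda$ such that each of its objects is a $\lambda$-filtered colimit of objects of the subcategory which are $\lambda$-presentable in the ambient category.
\end{itemize}
So $\K_0$ is tame. Take such a $\lambda \geq \kappa$, and let $\Ss \subseteq \K$ consist of representatives of the models which are $\lambda$-presentable in $\LL$. A functor $\K \to \V$ preserving $\lambda$-filtered colimits is the left Kan extension of its restriction to $\Ss$. In particular such functors form a $\V$-category.

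\begin{definition}
A functor $\K \to \V$ is definable if it preserves flexible limits and $\kappa$-filtered colimits. The $\V$-category of definable functors is $\Def(\K)$.
\end{definition}

Definable functors are closed under pointwise $\kappa$-small limits. For $A$ in $\C$ the evaluation $\wh{A}(M) = MA$ is definable. The functor $E: \C \to \Def(\K)$ given by $EA = \wh{A}$ is lex, and it sends covers to trivial fibrations.

The following construction is a form of the fat small object argument \cite{MRV}.

\begin{lemma} \label{free}
For every $A$ in $\C$ there are a $\kappa$-directed poset $\Lambda$ with least element $0$ and a diagram $(A_\alpha): \Lambda^{op} \to \C_0$ with $A_0 = A$, such that:
\begin{enumerate}
\item[(1)] each $A_\alpha \to A$ is a cover;
\item[(2)] $P_A = \colim_\alpha YA_\alpha$ is a model;
\item[(3)] each projection $p_\alpha: \K(P_A, -) = \lim_\beta \wh{A}_\beta \to \wh{A}_\alpha$ is a trivial fibration.
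\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\{0\}$ and enlarge the poset in $\kappa$ steps, taking unions at limit steps. At a successor step, consider all nonempty downward closed subsets $S$ with fewer than $\kappa$ elements, and a set of representatives of the covers $B \to A_S = \lim_{\beta \in S} A_\beta$. For each of these adjoin an element $\alpha$ whose strict predecessors are the members of $S$, and put $A_\alpha = B$. Every element of the resulting poset has fewer than $\kappa$ predecessors. As $\kappa$ is regular, the poset is $\kappa$-directed.

Let $S \subseteq T$ be nonempty and downward closed. Add the members of $T \setminus S$ one at a time, in a well order compatible with the steps at which they were created. If $T$ has fewer than $\kappa$ elements, this presents $A_T \to A_S$ as the composite of a tower of pullbacks of the covers $A_\alpha \to \lim_{\beta < \alpha} A_\beta$. This gives (1). For a model $M$, the same argument applies in $\V$ to the diagram $(MA_\alpha)$, with $T = \Lambda$. This gives (3), once we know (2).

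We have $|P_A B| = \colim_\alpha \C_0(A_\alpha, B)$. Let $f: A_\alpha \to B$ represent an element, and let $e: B' \to B$ be a cover. The pullback of $e$ along $f$ is isomorphic to some $A_\beta \to A_\alpha$, so the element lifts to $|P_A B'|$. This proves (2).
\end{proof}

\begin{lemma} \label{local}
The following hold.
\begin{enumerate}
\item[(1)] Every $\K(P_A, -) \to \wh{B}$ has the form $\wh{f} p_\alpha$ for some $f: A_\alpha \to B$.
\item[(2)] For every $u: \wh{A} \to \wh{B}$ there are a cover $e: A' \to A$ and $f: A' \to B$ with $u \wh{e} = \wh{f}$.
\item[(3)] If $\wh{f} = \wh{g}$, then $fe = ge$ for some cover $e$.
\item[(4)] If $|Mf|$ is surjective for every model $M$, then some cover factors as $fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Yoneda lemma and the formula for $|P_A B|$. For (2), apply (1) to $up_0$ and cancel the epi $p_\alpha$. Let $a \in |P_A A|$ be the class of the identity. If $f, g: A \to B$ have the same value at $a$, they agree on some $A_\alpha$, which gives (3). If $f: B \to A$ and $a$ is in the image of $|P_A f|$, then some $A_\alpha \to A$ factors through $f$, which gives (4).
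\end{proof}

\begin{proposition} \label{embedding}
If $\C$ is regular, then $E$ is fully faithful, and $f$ is a cover iff $\wh{f}$ is a trivial fibration.
\end{proposition}

\begin{proof}
The ordinary functor $E_0$ is faithful by Lemma \ref{local} (3) and (R1). Given $u: \wh{A} \to \wh{B}$, write $u\wh{e} = \wh{f}$ with $e$ a cover. By faithfulness $f$ coequalizes the kernel pair of $e$, so $f = ge$. Then $u = \wh{g}$, as $\wh{e}$ is epi. So $E_0$ is fully faithful. Since $E$ preserves cotensors with the objects of the dense subcategory $\G$, it is fully faithful too. The last claim follows from Lemma \ref{basic} (1), Lemma \ref{local} (4) and (R2).
\end{proof}

\section{Image theorem}

We keep the theory $\C$ and its $\V$-category of models $\K$. The first lemma lets us pass from ordinary to enriched naturality.

\begin{lemma} \label{upgrade}
Let $\A$ be a $\V$-category with cotensors by the objects of $\G$, and let $X, F: \A \to \V$ preserve them. Then each ordinary natural transformation $|X(-)| \to |F(-)|$ is $|q|$ for a unique natural transformation $q: X \to F$.
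\end{lemma}

\begin{proof}
For $M$ in $\A$ the functions
\[ \V_0(G, XM) \cong |X(M^G)| \longrightarrow |F(M^G)| \cong \V_0(G, FM) \]
are natural in $G \in \G$. By (B2) they are induced by a morphism $q_M: XM \to FM$, and this is the only possible choice. It is natural in $M \in \A_0$. Since $(M^G)^{G'} \cong M^{G \otimes G'}$, the component $q_{M^G}$ corresponds to $(q_M)^G$. Enriched naturality may be tested on morphisms $G \to \A(M, N)$ with $G$ in $\G$. For such a morphism it amounts to ordinary naturality with respect to the transpose $M \to N^G$.
\end{proof}

The unenriched content of the next lemma is known \cite{Makkai, Forssell}. Our proof uses a functorial weak reflection, as in \cite{LT}.

\begin{lemma} \label{extend}
Let $F$ be definable, $P$ a model and $x \in |FP|$. There are $q: \wh{A} \to F$ and $a \in |PA|$ with $q_P(a) = x$.
\end{lemma}

\begin{proof}
Run the small object argument for the maps $Ye$, with $e$ a cover, for $\kappa$ steps. It gives an ordinary functor $R: \LL_0 \to \K_0$ and a natural $\eta_X: X \to RX$ with respect to which all models are injective. The functor $R$ is built by colimits from the identity and the functors $\LL_0(YA, -)$, so it preserves $\kappa$-filtered colimits. Put $SX = R(RX +_X RX)$, with the two evident maps $i_0, i_1: RX \to SX$. Let $\tilde{F}X$ be the equalizer of the induced functions $|FRX| \rightrightarrows |FSX|$. Then $\tilde{F}: \LL_0 \to \mathit{Set}$ preserves $\kappa$-filtered colimits.

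If $M$ is a model, $\eta_M$ has a retraction $\rho$. The morphism $(1, \eta_M \rho): RM +_M RM \to RM$ extends to $\sigma: SM \to RM$. So $\sigma i_0 = 1$ and $\sigma i_1 = \eta_M \rho$, and $M \to RM \rightrightarrows SM$ is a split equalizer. Hence $\tilde{F}M \cong |FM|$, naturally in $M$.

Since $P$ is a $\kappa$-filtered colimit of representables, $x$ is the image of some $\xi \in \tilde{F}(YA)$ under some $a: YA \to P$. The functions
\[ |MA| = \LL_0(YA, M) \longrightarrow \tilde{F}M \cong |FM|, \qquad b \mapsto (\tilde{F}b)(\xi), \]
are natural in $M \in \K_0$ and send $a$ to $x$. Apply Lemma \ref{upgrade}.
\end{proof}

We state the following lemma, adapted from \cite{BLV}, in the generality needed later.

\begin{lemma} \label{resolve}
Let $\K'$ be a full subcategory of a locally $\kappa$-presentable $\V$-category, closed under flexible limits and with $\K'_0$ tame. Let $F: \K' \to \V$ preserve flexible limits, and $\mu$-filtered colimits for some $\mu$. Then there are an object $P$, a functor $Q$ and natural transformations
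\[ Q \longrightarrow \K'(P, -) \longrightarrow F \]
whose composite is a trivial fibration.
\end{lemma}

\begin{proof}
Choose $\lambda \geq \kappa, \mu$ and the small subcategory $i: \Ss \to \K'$ as in the previous section. The small object argument in $[\Ss, \V]$ gives a trivial fibration $\pi: \varphi \to Fi$ with $\varphi$ flexible. Put $P = \{\varphi, i\}$. Since $FP \cong \{\varphi, Fi\}$, the map $\pi$ is an element of $FP$. It thus gives $\K'(P, -) \to F$, and the composite of this with the limit cone $\varphi \to \K'(P, i-)$ is $\pi$.

Let $Q$ be the left Kan extension of $\varphi$ along $i$. The cone extends to $Q \to \K'(P, -)$. The composite $Q \to F$ is a trivial fibration at the objects of $\Ss$. Both $Q$ and $F$ preserve $\lambda$-filtered colimits, so it is a trivial fibration everywhere.
\end{proof}

The object $P$ is in general far too large to come from $\C$, and $\K(P,-) \to F$ need not be a trivial fibration. The next proposition removes both defects.

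\begin{proposition} \label{cover}
Every definable functor $F$ receives a trivial fibration $\wh{A} \to F$ for some $A$ in $\C$.
\end{proposition}

\begin{proof}
By Lemmas \ref{resolve} and \ref{extend} there are
\[ Q \longrightarrow \K(P, -) \stackrel{a}{\longrightarrow} \wh{A} \stackrel{q}{\longrightarrow} F \]
whose composite is a trivial fibration. Write $r$ for the composite $Q \to \wh{A}$. Since $P$ is a model, the element $a \in |PA|$ lifts along any cover of $A$. So we are free to replace $A$ by the domain of a cover of it.

Take $P_A$ as in Lemma \ref{free}. As $qr$ is surjective on elements, the Yoneda lemma gives $s: \K(P_A, -) \to Q$ with $qrs = qp_0$. By Lemma \ref{local} (1), $rs = \wh{t} p_\alpha$ for some $t: A_\alpha \to A$. Let $e: A_\alpha \to A$ be the cover in the diagram, so that $p_0 = \wh{e} p_\alpha$. Form the pullback $Z$ of
\begin{equation} \label{Z}
\wh{A}_\alpha \xrightarrow{\ (\wh{t}, \wh{e})\ } \wh{A} \times \wh{A} \xleftarrow{\ (d_0, d_1)\ } \Pi_F \wh{A},
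\end{equation}
and let $Z' \to Z$ be the pullback of $p_\alpha$ along $Z \to \wh{A}_\alpha$.

Apply Lemma \ref{path} at each model to the maps $rs, p_0: \K(P_A, -) \to \wh{A}$ over $F$. It shows that $Z' \to F$ is a trivial fibration. By Lemma \ref{free} (3), so is $Z' \to Z$. Hence $Z \to F$ is a trivial fibration by Lemma \ref{basic} (2).

Suppose first that there is a pointwise mono $m: F \to \wh{B}$ with $B$ in $\C$. By Lemma \ref{local} (2) and the freedom noted above, we may arrange from the start that $mq = \wh{f}$ for some $f: A \to B$. Since $m$ is a mono, $\Pi_F \wh{A} = \Pi_{\wh{B}} \wh{A}$, and this is the evaluation at the object $A^H \times_{B^H} B$ of $\C$. So the whole of (\ref{Z}) comes from $\C$, and $Z$ is the evaluation at an object of $\C$. This proves the proposition for such $F$.

For arbitrary $F$, the functor $Z$ is a $\kappa$-small limit of definable functors, so it is definable. The map $\Pi_F \wh{A} \to \wh{A}^H$ is a pullback of the split mono $F \to F^H$. Thus $Z$ is a subfunctor of the evaluation at $A_\alpha \times A^H$. By the first case there is a trivial fibration $\wh{C} \to Z$ with $C$ in $\C$. Compose it with $Z \to F$.
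\end{proof}

\begin{lemma} \label{quotient}
Let $X \to F$ be a trivial fibration of functors $\K \to \V$. If $X$ and $R = X \times_F X$ are definable, so is $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} (3), $F$ is the pointwise coequalizer of $R \rightrightarrows X$. So it preserves $\kappa$-filtered colimits. Let $\{\varphi, S\}$ be a flexible limit in $\K$. By Lemma \ref{basic} (4), $\{\varphi, XS\} \to \{\varphi, FS\}$ is a trivial fibration. It is therefore the coequalizer of its kernel pair $\{\varphi, RS\} \rightrightarrows \{\varphi, XS\}$. This pair is isomorphic to $R\{\varphi, S\} \rightrightarrows X\{\varphi, S\}$, whose coequalizer is $F\{\varphi, S\}$.
\end{proof}

\begin{theorem} \label{image}
Let $\C$ be a theory.
\begin{enumerate}
\item[(1)] A functor $F: \Mod(\C) \to \V$ preserves flexible limits and $\kappa$-filtered colimits iff there are objects $A$, $B$ of $\C$ and trivial fibrations $\wh{A} \to F$ and $\wh{B} \to \wh{A} \times_F \wh{A}$.
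\item[(2)] If $\C$ is exact, then $E: \C \to \Def(\Mod(\C))$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $F$ is definable, apply Proposition \ref{cover} twice. For the converse, put $R = \wh{A} \times_F \wh{A}$. The kernel pair of $\wh{B} \to R$ is that of $\wh{B} \to \wh{A} \times \wh{A}$, so it is definable. Lemma \ref{quotient} shows first that $R$ is definable, and then that $F$ is.

(2) By Proposition \ref{embedding}, only essential surjectivity remains. Let $F$ be definable, and take a trivial fibration $q: \wh{A} \to F$. Suppose that $\wh{A} \times_F \wh{A}$ is in the essential image of $E$. It then comes from an equivalence relation on $A$, whose projections are covers by Proposition \ref{embedding}. By (R3) this is the kernel pair of a cover $e: A \to A'$. The maps $q$ and $\wh{e}$ are coequalizers of the same pair, so $F \cong \wh{A'}$.

If $F$ is a subfunctor of some $\wh{B}$, the supposition holds, because the composite $\wh{A} \to \wh{B}$ comes from $\C$ and has the same kernel pair as $q$. So all definable subfunctors of evaluations are in the essential image. For any $F$, the functor $\wh{A} \times_F \wh{A}$ is such a subfunctor. So the supposition always holds.
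\end{proof}

\section{Duality theorem}

Suppose now that the base is exact. A $\V$-category is \emph{definable} if it is equivalent to $\Mod(\C)$ for some theory $\C$, not necessarily regular.

\begin{proposition} \label{back}
Let $\K = \Mod(\C)$. Then $\D = \Def(\K)$ is an exact theory, with the trivial fibrations as covers, and the evaluation $\K \to \Mod(\D)$ is an equivalence.
\end{proposition}

\begin{proof}
By Theorem \ref{image} (1), every object of $\D$ is the coequalizer of a pair $\wh{B} \rightrightarrows \wh{A}$. So $\D$ is essentially small. The closure properties of the covers, (R1) and (R2) follow from Lemma \ref{basic}. Let $R \rightrightarrows X$ be as in (R3), and let $X \to F$ be its pointwise coequalizer. By (B4) this is a trivial fibration with kernel pair $R$. By Lemma \ref{quotient}, $F$ is in $\D$. So $\D$ is exact.

Restriction along $E$ is a functor $\Mod(\D) \to \K$ which is left inverse to the evaluation. It is enough to prove that it is fully faithful. It preserves cotensors with the objects of $\G$, so it is enough to do this for the underlying ordinary functor. Let $N$, $N'$ be models of $\D$, and let $\theta: NE \to N'E$. By Lemma \ref{upgrade}, applied to $\D$ and to $\C$, we need only show that $|\theta|$ extends uniquely to an ordinary natural transformation $\bar{\theta}: |N(-)| \to |N'(-)|$.

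By Proposition \ref{cover}, each $x \in |NF|$ has the form $(Nq)(a)$ with $q: \wh{A} \to F$ and $a \in |N\wh{A}|$. We are forced to put
\[ \bar{\theta}(x) = (N'q)(\theta_A(a)). \]
Suppose that also $x = (Nq')(a')$, with $q': \wh{A'} \to F$. Then $(a, a')$ is an element of $N(\wh{A} \times_F \wh{A'})$. By Proposition \ref{cover} and Lemma \ref{local} (2) there is a cover of this pullback of the form
\[ (\wh{f}, \wh{f'}): \wh{B} \longrightarrow \wh{A} \times_F \wh{A'} . \]
Lift $(a, a')$ to $b \in |N\wh{B}|$. By the naturality of $\theta$,
\[ (N'q)(\theta_A(a)) = N'(q\wh{f})(\theta_B(b)) = N'(q'\wh{f'})(\theta_B(b)) = (N'q')(\theta_{A'}(a')). \]
So $\bar{\theta}$ is well defined. As $q$ was arbitrary, $\bar{\theta}$ is natural in $F$ and extends $|\theta|$.
\end{proof}

Let $\mathbf{Ex}$ be the 2-category of exact theories, lex functors preserving covers, and natural transformations. Let $\mathbf{DEF}$ be the 2-category of definable $\V$-categories, functors preserving flexible limits and $\kappa$-filtered colimits, and natural transformations.

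\begin{theorem} \label{duality}
Over an exact base, $\Mod$ and $\Def$ form a biequivalence
\[ \mathbf{Ex}^{op} \simeq \mathbf{DEF}. \]
\end{theorem}

\begin{proof}
All the structure on $\Mod(\C)$ and $\Def(\K)$ is pointwise. So the categories $\mathbf{Ex}(\C, \Def(\K))$ and $\mathbf{DEF}(\K, \Mod(\C))$ are naturally isomorphic: both consist of the functors $\C \otimes \K \to \V$ which are models in the first variable and definable in the second. The units of this dual adjunction are the two evaluations. One is an equivalence by Proposition \ref{back}. The other is an equivalence by Theorem \ref{image} (2), and its inverse preserves covers by Proposition \ref{embedding}.
\end{proof}

If the arity is allowed to vary, the right-hand side has an intrinsic description. Call a $\V$-category \emph{accessible} if, for some regular $\lambda \geq \kappa$, it has $\lambda$-filtered colimits and a set of $\lambda$-presentable objects of which every object is a $\lambda$-filtered colimit. Lack and Rosick\'y \cite{LR} described accessible $\V$-categories with flexible limits by sketches over three kinds of base, including $\Cat$ (see also \cite{LT2}), and asked for general conditions under which this can be done. Lemma \ref{path} provides such a condition. The exactness of the base is needed below only to make the theory exact.

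\begin{theorem} \label{accessible}
A $\V$-category is accessible and has flexible limits iff it is equivalent to $\Mod(\C)$ for an exact theory $\C$ of some arity $\lambda \geq \kappa$.
\end{theorem}

\begin{proof}
We have seen that $\Mod(\C)$ is accessible and has flexible limits. Conversely, let $\K$ have these properties. The restricted Yoneda embedding makes it a full subcategory of a presheaf category $\LL$, tame and closed under flexible limits. It is in particular closed under products. So it is the class of objects injective in $\LL_0$ with respect to some set of morphisms.

Let $u: X \to X'$ be one of these. Apply Lemma \ref{resolve} to the restriction $F$ of $\LL(X, -)$ to $\K$. We obtain $x: X \to P$ with $P$ in $\K$, and $r: Q \to \K(P, -)$ such that $Q \to F$ is a trivial fibration. By the Yoneda lemma there is $s: \K(P, -) \to Q$ over $F$, and $rs$ is induced by an endomorphism of $P$ under $X$.

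Apply Lemma \ref{path} at each object of $\K$, with $t = rs$ and $e = 1$. We get a trivial fibration $Z \to F$, where $Z$ is built by limits from $\LL(P, -)$, $\LL(X, -)$ and maps between them. So $Z$ is the restriction of $\LL(X'', -)$, for the corresponding colimit $X''$ in $\LL$. The map $Z \to F$ is induced by a morphism $v: X \to X''$ which factors through $x$. As $P$ is in $\K$, the morphism $x$ factors through $u$, and hence so does $v$.

Thus $\LL(v, M)$ is a trivial fibration for every $M$ in $\K$, and any $M$ in $\LL$ for which it is a trivial fibration is injective with respect to $u$. So $\K$ consists of the $M$ for which all the maps $\LL(v, M)$ are trivial fibrations. Choose $\lambda \geq \kappa$ such that the domains and codomains of all the $v$ are $\lambda$-presentable. The dual of the category of $\lambda$-presentable objects of $\LL$, with the covers generated by the $v$, is a theory of arity $\lambda$ whose models form $\K$. By Proposition \ref{back} it can be replaced by an exact one.
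\end{proof}

We spell out the case of $\Cat$. Here a model of an isoregular 2-category is a 2-functor to $\Cat$ preserving finite 2-limits and fully faithful regular epis. Call a 2-category \emph{$\lambda$-isoregular} if it is isoregular and has $\lambda$-small 2-limits, and its fully faithful regular epis are closed under composites of towers of length less than $\lambda$. Its models are then also required to preserve $\lambda$-small 2-limits.

\begin{theorem} \label{two}
Let $\C$ be a small isoregular 2-category.
\begin{enumerate}
\item[(1)] The evaluation $\C \to [\Mod(\C), \Cat]$ is fully faithful.
\item[(2)] Its essential image consists of all the 2-functors preserving flexible limits and filtered colimits iff every equivalence relation in $\C$ with fully faithful projections is a kernel pair. The small isoregular 2-categories with this property are dual to their 2-categories of models.
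\end{enumerate}
Moreover, a 2-category is accessible with flexible limits iff it is equivalent to the 2-category of models of a small $\lambda$-isoregular 2-category for some $\lambda$.
\end{theorem}

\begin{proof}
Use Proposition \ref{iso} to translate. Part (1) is Proposition \ref{embedding}. In (2) the condition is sufficient by Theorem \ref{image}, and necessary because $\Def(\Mod(\C))$ is exact. The duality is Theorem \ref{duality}. A small $\lambda$-isoregular 2-category is a theory of arity $\lambda$, and an exact theory of arity $\lambda$ is $\lambda$-isoregular. So the last claim is Theorem \ref{accessible}.
\end{proof}

\section{Simplicial sets} \label{sset}

Let $\V$ be simplicial sets, and let $J$ consist of the boundary inclusions. Conditions (B1) and (B2) are standard. Condition (B4) holds too. Indeed, given a lifting problem against $X \to X/R$, lift the simplex to $X$ arbitrarily, and correct its boundary by lifting along a projection of $R$. We show that the results above fail for this $\V$, whatever the arity.

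\begin{theorem} \label{counter}
There are a locally finitely presentable simplicial category $\LL$, and a simplicial functor $F: \LL \to \V$ preserving flexible limits and filtered colimits, such that $F$ receives no trivial fibration from a representable functor. There is an accessible simplicial category with flexible limits which is not the category of models of any theory, of any arity.
\end{theorem}

\begin{proof}
An object of $\LL$ is a set $X$ with a reflexive relation $\rightsquigarrow$ and a function $t: X \to X$, such that $tx \rightsquigarrow ty$ for all $x$ and $y$. Its nerve $NX$ has as $n$-simplices the tuples $(x_0, \dots, x_n)$ with $x_i \rightsquigarrow x_k$ for $i \leq k$. The nerve identifies $\LL$ with a full subcategory of the simplicial category of simplicial sets with an endomorphism. This subcategory is closed under conical limits, cotensors and filtered colimits. So it is locally finitely presentable, by the reflection theorem \cite[Theorem 2.48]{AR}.

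Let $FX$ be the image of $NX \to \Delta^0$. It is $\Delta^0$ if $X$ is nonempty, and empty otherwise. This simplicial functor preserves filtered colimits. Let $TX \subseteq NX$ consist of the simplices whose vertices lie in $t(X)$. Then $T$ is a simplicial subfunctor of $N$. Every tuple in $t(X)$ is a simplex, so $T \to F$ is a trivial fibration.

For a flexible limit $\{\varphi, S\}$, the comparison $F\{\varphi, S\} \to \{\varphi, FS\}$ is a map of subobjects of $\Delta^0$. If its codomain is nonempty, there is a map $\varphi \to FS$. This lifts to $TS \subseteq NS$, so $\{\varphi, S\}$ is nonempty. Hence $F$ preserves flexible limits. It follows that the full subcategory $\K$ of nonempty objects is closed under flexible limits. It is also accessible, each of its objects being a filtered colimit of nonempty finitely presentable ones.

We claim that there is no $P$ in $\K$ such that $\K(P, X) \to \Delta^0$ is a trivial fibration for all $X$ in $\K$. Suppose there is. Let $X$ be the disjoint union of two copies of $P$, with the relation enlarged by all pairs of elements in the image of $t$. The two inclusions $i_0, i_1: P \to X$ must be joined by an edge. So $i_0 x \rightsquigarrow i_1 x$ for all $x \in P$, which forces $t: P \to P$ to be surjective. There is also a morphism $h$ from $P$ to the natural numbers, equipped with the total relation and the successor function. Choose $x$ with $h(x)$ least, and write $x = ty$. Then $h(y) = h(x) - 1$, a contradiction.

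A trivial fibration $\LL(P, -) \to F$ would give such a $P$, since $FP$ would be nonempty. So would an equivalence $\K \simeq \Mod(\C)$: apply Lemma \ref{free}, which does not use (B3), to the terminal object of $\C$.
\end{proof}

\end{document}
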